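\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\limcost}{\underline{\mathbf{c}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\lem}{\le^{\times}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title{Computing from linear and noisy projections of random points}
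\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_p$ be the ideal of sets that obey the cost function $(\Omega_s-\Omega_n)^p$. Greenberg, Miller and Nies proved that the sets computable from each of several coordinate projections of some Martin-L\"of random point form one of these ideals. We extend their theorem beyond coordinate projections and beyond independent coordinates.

For arbitrary computable maps between atomless computable probability spaces, an inequality of Brascamp--Lieb type whose exponents add up to $1/p>1$ puts every such set into $\B_p$. For every finite family of computable linear maps we determine the class exactly, and find a single witness for all its members. For every memoryless source we determine the optimal exponent~$p$. In the case of two sequences, the class is all of $\B_p$ only if the sequences are independent; this comes from a logarithmic improvement of hypercontractivity for sets. Finally, we show that every $\B_p$ with $p<1$ has an exact pair of random sequences.
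\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Toss a fair coin infinitely often, and make a copy of the result in which each bit is flipped with probability $1/10$. Almost surely, only the computable sets can be computed from both the original and the copy. If the pair is merely Martin-L\"of random for this experiment, then the two sequences can have more in common. We will see that what they can share is governed by a sharp exponent, which in this example is $9/10$.

The problem has been solved for independent sequences. Write ``random'' for Martin-L\"of random, and let $\seq{\Omega_s}$ be an increasing approximation of Chaitin's~$\Omega$. For a computable $p\in(0,1]$, let $\B_p$ be the class of sets that obey the cost function $\cost_{\Omega,p}(n,s)=(\Omega_s-\Omega_n)^p$. These classes increase strictly with~$p$, and $\B_1$ is the class of $K$-trivial sets. Greenberg, Miller and Nies \cite[Theorem~1.3]{GMN} proved that, for $1\le k<n$, a set is computable from every $k$ of the $n$ coordinates of some random tuple if and only if it is in $\B_{k/n}$. They also treated any family $\mathcal F$ of coordinate projections with no coordinate common to all of them. The class is then $\B_{1/\|\mathcal F\|}$, where $\|\mathcal F\|$ is the fractional packing number of~$\mathcal F$ \cite[Theorem~4.6]{GMN}. Later, with Turetsky \cite{GMNT}, they found a cost function for the $K$-trivial sets below any fragment of $\Omega$ given by a computable set of bit positions.

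In all these results the oracles are obtained by selecting from independent bits. We ask three questions.
\begin{enumerate}
\item What happens for projections in other directions?
\item What happens when the coordinates are not independent?
\item The two halves of $\Omega$ are an exact pair for $\B_{1/2}$ \cite[Theorem~1.1]{GMN}. Does every $\B_p$ with $p<1$ have an exact pair of random sequences?
\end{enumerate}
The first two fit into a common framework. We write $g\lem h$ if $g\le Ch$ for some constant~$C$.

\begin{definition}\label{def:system}
A \emph{system} consists of atomless computable probability spaces $(X,\mu)$ and $(X_1,\nu_1),\dots,(X_m,\nu_m)$, and computable maps $\pi_i\colon X\to X_i$ such that $\mu(\pi_i^{-1}U)\lem\nu_i(U)$ for open~$U$. A set $A$ is a \emph{base} for the system if there is a random $Z\in X$, called a \emph{witness}, such that $A\leT\pi_i(Z)$ for all~$i$. Nonnegative weights $x_1,\dots,x_m$ are \emph{admissible} if, for open sets $U_i\subseteq X_i$,
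\begin{equation}\label{eq:admissible}
\mu\Big(\bigcap_i\pi_i^{-1}U_i\Big)\lem\prod_i\nu_i(U_i)^{x_i}.
\end{equation}
\end{definition}

Our first theorem extends the hard direction of the theorem of Greenberg, Miller and Nies to all systems.

\begin{theorem}\label{thm:general}
Let $p\in(0,1)$ be computable. If a system has admissible weights with sum $1/p$, then each of its bases is in $\B_p$.
\end{theorem}

The argument in \cite{GMN} uses van Lambalgen's theorem and Lebesgue density in product classes, and both need independence. We use instead the smart sets of \cite{GMNT}, together with a lower bound on the size of any test that captures a random point.

To answer question~(1), let $\LL=(L_1,\dots,L_m)$ be a family of surjective linear maps $L_i\colon\R^d\to\R^{d_i}$, where $d_i\ge1$, with computable entries. An \emph{$\LL$-base} is a set computable from each of $L_1z,\dots,L_mz$ for some Lebesgue random $z\in\R^d$. Let $E_i\subseteq\R^d$ be the row space of~$L_i$. Let $\|\LL\|$ be the largest sum of nonnegative weights that satisfy
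\begin{equation}\label{eq:subspaces}
\sum_i x_i\dim(W\cap E_i)\le\dim W\qquad\text{for all subspaces }W\subseteq\R^d.
\end{equation}

\begin{theorem}\label{thm:linear}
If $\bigcap_iE_i\ne\{0\}$, then every set is an $\LL$-base. Otherwise $\|\LL\|$ is a rational number greater than~$1$, and the $\LL$-bases are exactly the sets in $\B_{1/\|\LL\|}$. In this case one random point is a witness for all of them.
\end{theorem}

For coordinate projections $\|\LL\|=\|\mathcal F\|$, and we recover the characterisation in~\cite{GMN}. We will in fact allow a different exponent for each map (Theorem~\ref{thm:region}).

We turn to question~(2). A \emph{memoryless source} is given by a computable, strictly positive distribution $P$ on a finite alphabet~$\Sigma$, and nonconstant surjections $\pi_i\colon\Sigma\to\Sigma_i$ for $i\le m$. For a distribution $Q$ on $\Sigma$, write $Q_i$ for its image under~$\pi_i$. The source is the system with $\mu=P^\omega$ and $\nu_i=P_i^\omega$, where $\pi_i$ acts letter by letter. Its \emph{exponent} is
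\begin{equation}\label{eq:exponent}
p=\min_{\lambda}\ \sup_{Q\ne P}\ \sum_i\lambda_i\frac{D(Q_i\|P_i)}{D(Q\|P)},
\end{equation}
where $D$ is relative entropy and $\lambda$ ranges over probability vectors. The source is \emph{degenerate} if some nonconstant function on $\Sigma$ factors through every~$\pi_i$; that is, if there is common information in the sense of G\'acs and K\"orner~\cite{GK}. Let $\B_{<p}$ be the union of the $\B_q$ for rational $q\in(0,p)$.

\begin{theorem}\label{thm:source}
Every set is a base for a degenerate memoryless source. The exponent $p$ of any other memoryless source is a computable real in $(0,1)$, and its class $\mathcal C$ of bases satisfies
\[
\B_{<p}\subsetneq\mathcal C\subseteq\B_p.
\]
One random sequence is a witness for all of $\B_{<p}$.
\end{theorem}

The results so far suggest that $\mathcal C=\B_p$ always holds. This is false, and for two sequences we can say exactly when it holds. A \emph{pair source} is a memoryless source in which $\Sigma\subseteq\Sigma_1\times\Sigma_2$ and the maps are the two coordinates.

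\begin{theorem}\label{thm:pair}
Consider a nondegenerate pair source. If $P=P_1\times P_2$, then $p=1/2$ and $\mathcal C=\B_{1/2}$. Otherwise $1/2<p<1$ and $\B_{<p}\subsetneq\mathcal C\subsetneq\B_p$.
\end{theorem}

So every nondegenerate dependent pair gives a class that is none of the ideals~$\B_q$. We locate this class in the hierarchy, but do not find an exact description of it.

In the last section we answer question~(3).

\begin{theorem}\label{thm:exact}
For every computable $p\in(0,1)$ there are random sequences $X$ and~$Y$, truth-table reducible to $\Omega$, such that $\B_p=\{A: A\leT X\text{ and }A\leT Y\}$.
\end{theorem}

We also give an exact result for nonlinear maps: the sets computable from both a point of the plane and a line through it, for some random such configuration, are the sets in $\B_{3/4}$.

\section{Cost functions, tests and smart sets}

For background, including the Ku\v{c}era--G\'acs theorem and van Lambalgen's theorem, see~\cite{Nies:book}. We take the $\Omega_s$ to be strictly increasing dyadic rationals in $[0,1)$.

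Every atomless computable probability space is isomorphic to $2^\omega$ with the fair-coin measure, by measure-preserving maps that are computable on $\Pi^0_2$ sets of full measure \cite{GHR}. Such sets contain all random points. Hence random points have Turing degrees, and a c.e.\ open set on one side corresponds uniformly to one on the other with the same measure and the same random points. We use this to transfer facts from $2^\omega$ to other spaces. When dealing with Euclidean spaces we restrict to large rational cubes, with normalised Lebesgue measure. Note that the maps of a system preserve randomness, relative to any oracle.

A \emph{cost function} is a computable $\cost\colon\omega^2\to[0,\infty)$ such that $\cost(n,s)$ is nonincreasing in~$n$, nondecreasing in~$s$ and zero for $n\ge s$, and such that $\limcost(n)=\lim_s\cost(n,s)$ is finite and tends to~$0$. A set $A$ \emph{obeys} $\cost$ if it has a computable approximation for which $\sum_s\cost(n_s,s)$ is finite. Here $s$ ranges over the stages at which the approximation changes, and $n_s$ is the least position of a change. We write $\cost_\Omega$ for $\cost_{\Omega,1}$.

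A \emph{$\cost$-test} is a decreasing sequence $\seq{V_n}$ of uniformly c.e.\ open sets with $\mu(V_n)\lem\limcost(n)$. It \emph{captures} the points of $\bigcap_nV_n$. Following \cite{GMNT}, a set is \emph{smart for $\cost$} if it obeys $\cost$ and every random point that computes it is captured by a $\cost$-test. We use the following known results.

\begin{fact}\label{fact}\
\begin{enumerate}
\item\label{f:compare} A set is $K$-trivial if and only if it obeys $\cost_\Omega$. If $\underline{\mathbf d}\lem\limcost$, then every set that obeys $\cost$ obeys $\mathbf d$ \textup{\cite[Theorems~4.3 and~3.4]{Nies:calculus}}.
\item\label{f:basic} A set that obeys $\cost$ is computable from every random point captured by a $\cost$-test \textup{\cite[Proposition~4.2]{BGKNT}}.
\item\label{f:base} If $A$ is computable from an $A$-random point, then $A$ is $K$-trivial \textup{\cite{HNS}}.
\item\label{f:smart} Every cost function $\cost\ge\cost_\Omega$ has a smart set. Every noncomputable $K$-trivial set is smart for some cost function \textup{\cite{GMNT}}.
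\end{enumerate}
\end{fact}

\subsection{Tests along a left-c.e.\ sequence}

All our witnesses are verified by means of the next lemma. It is \cite[Proposition~2.9]{GMN}, with the remark that the test does not depend on the exponent. We call $\alpha\in2^\omega$ \emph{left-c.e.}\ if it is the bitwise limit of a computable, lexicographically nondecreasing sequence $\seq{\alpha_s}$.

\begin{lemma}\label{lem:tests}
Let $\alpha$ be left-c.e., and let $\seq{G_\sigma}_{\sigma\in2^{<\omega}}$ be uniformly c.e.\ open. There is a sequence $\seq{V_n}$ with $\bigcap_kG_{\alpha\rest k}\subseteq\bigcap_nV_n$ which is a $\cost_{\Omega,p}$-test for every computable $p\in(0,1]$ such that $\mu(G_\sigma)\lem2^{-p|\sigma|}$.
\end{lemma}

\begin{proof}
By taking finite intersections we may assume that $G_\sigma$ shrinks as $\sigma$ is extended. The sets $U_n=\bigcup_{s\ge n}G_{\alpha_s\rest n}$ then decrease, and they contain $\bigcap_kG_{\alpha\rest k}$.

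Regard $\alpha$ and $\alpha_n$ as reals, and let $\epsilon_n=\alpha-\alpha_n+2^{-n}$. For large $n$, let $k$ be greatest with $2^{-k}\ge\epsilon_n$. Then $k\le n$, and $\alpha_s\rest k$ takes at most three values for $s\ge n$. So $\mu(U_n)\lem2^{-pk}\lem\epsilon_n^p$. Since $\Omega$ is Solovay complete, there is an increasing computable $g$ with $\epsilon_{g(n)}\lem\Omega-\Omega_n$. Let $V_n=U_{g(n)}$.
\end{proof}

\subsection{A lower bound for tests}

The next lemma is a bare form of the hungry sets argument of Hirschfeldt, Nies and Stephan~\cite{HNS}, with the capacities used in \cite[Section~3]{GMN}. Those constructions index the hungry sets by guesses at the set being computed. Here no such set is involved.

\begin{lemma}\label{lem:hungry}
Let $\seq{V_n}$ be a decreasing sequence of uniformly c.e.\ open sets whose intersection contains a random point~$Z$. Then $\Omega-\Omega_n\lem\mu(V_n)$.
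\end{lemma}

\begin{proof}
We may work in $2^\omega$. Let $V_{n,s}$ be the clopen part of $V_n$ enumerated by stage~$s$. Given $k$, we enumerate pairwise disjoint sets $H^k_n\subseteq V_n$, where $H^k_n$ has capacity $2^{-k}(\Omega_{n+1}-\Omega_n)$. At stage $s$ we treat $n=0,\dots,s$ in turn. We add to $H^k_n$ as much of the clopen set $V_{n,s}\setminus\bigcup_lH^k_l$ as we can without its measure exceeding its capacity. This is effective, since the capacities are dyadic rationals.

The sets $H^k=\bigcup_nH^k_n$ form a Martin-L\"of test, so we can fix $k$ with $Z\notin H^k$. If some $H^k_n$ never reached its capacity, then we would have $Z\in V_n\subseteq H^k$. So all of them do, and
\[
\mu(V_n)\ge\sum_{l\ge n}\mu(H^k_l)=2^{-k}(\Omega-\Omega_n).\qedhere
\]
\end{proof}

\section{From inequalities to cost functions}

The idea is clearest for two independent sequences. Suppose that a noncomputable $K$-trivial set is computable from both halves of a random pair. It is smart for some~$\cost$, so each half is captured by a $\cost$-test. The product of the two tests captures the pair, and Lemma~\ref{lem:hungry} gives $\Omega-\Omega_n\lem\limcost(n)^2$. In general we have the following.

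\begin{proposition}\label{prop:product}
Let $x_1,\dots,x_m$ be admissible weights for a system. Suppose that $Z$ is random and that each $\pi_i(Z)$ is captured by a $\cost_i$-test. Then
\[
\Omega-\Omega_n\lem\prod_i\limcost_i(n)^{x_i}.
\]
\end{proposition}

\begin{proof}
Let $\seq{V^i_n}$ be the tests. Apply Lemma~\ref{lem:hungry} and \eqref{eq:admissible} to $\bigcap_i\pi_i^{-1}V^i_n$.
\end{proof}

\subsection{Bases are $K$-trivial}

We still need to obtain $K$-triviality without van Lambalgen's theorem.

\begin{lemma}\label{lem:trivial}
Suppose that a system has admissible weights with sum $r>1$. If $Z$ witnesses that $A$ is a base, then $Z$ is $A$-random and $A$ is $K$-trivial.
\end{lemma}

\begin{proof}
The reduction of $A$ to $\pi_i(Z)$ gives uniformly c.e.\ open sets $U^i_\tau\subseteq X_i$, for $\tau\in2^{<\omega}$, which correspond to the oracles whose output extends~$\tau$. They shrink as $\tau$ is extended, incomparable strings give sets with null intersection, and $\pi_i(Z)\in U^i_\tau$ for $\tau\prec A$. Let
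\[
w(\tau)=\sum_i\nu_i(U^i_\tau),\qquad S_\tau=\bigcap_i\pi_i^{-1}U^i_\tau.
\]
The sum of $w$ over any antichain is at most~$m$. By \eqref{eq:admissible}, $\mu(S_\tau)\le Cw(\tau)^r$ for some constant~$C$.

Take a universal oracle Martin-L\"of test $O^B_k=\bigcup_{\tau\prec B}O^\tau_k$, with $\mu(O^B_k)\le4^{-k}$ for all~$B$. The sets $N_k=\bigcup_\tau(S_\tau\cap O_k^\tau)$ are uniformly c.e.\ open. To bound $\mu(N_k)$, call $\tau$ \emph{heavy} if $w(\tau)>2^{-k}$, and \emph{light} otherwise.

The heavy strings form a tree with no antichain larger than $m2^k$. So they lie along at most $m2^k$ infinite sequences, and contribute at most $m2^k4^{-k}$ to the measure. The contribution of the light strings is covered by the sets $S_\tau$ with $\tau$ minimal light. These $\tau$ form an antichain, so
\[
\mu(N_k)\le m2^{-k}+Cm2^{-k(r-1)}.
\]
As $Z$ is random, $Z\notin N_k$ for some~$k$. Since $Z\in S_\tau$ for all $\tau\prec A$, it follows that $Z\notin O^A_k$. Thus $Z$ is $A$-random. So is $\pi_1(Z)$, and Fact~\ref{fact}\eqref{f:base} applies.
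\end{proof}

\subsection{The proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A$ be a base with witness~$Z$. We may assume that $A$ is noncomputable. By Lemma~\ref{lem:trivial} and Fact~\ref{fact}\eqref{f:smart}, it is smart for some cost function~$\cost$. So each $\pi_i(Z)$ is captured by a $\cost$-test. Proposition~\ref{prop:product} gives $(\Omega-\Omega_n)^p\lem\limcost(n)$. Since $A$ obeys $\cost$, it obeys $\cost_{\Omega,p}$ by Fact~\ref{fact}\eqref{f:compare}.
\end{proof}

We record one more application of Proposition~\ref{prop:product}. It is essentially a case of the theorem on fragments of $\Omega$ in~\cite{GMNT}. For a computable $q\in(0,1)$, let $X_q$ be the subsequence of $\Omega$ at the positions $k$ with $\lfloor q(k+1)\rfloor>\lfloor qk\rfloor$. Let $X'_q$ consist of the remaining bits. Thus $\Omega\rest k$ contains exactly $\lfloor qk\rfloor$ bits of~$X_q$.

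\begin{lemma}\label{lem:fragment}
The sequence $X_q$ computes every set in $\B_q$. If it is captured by a $\cost$-test, then $(\Omega-\Omega_n)^q\lem\limcost(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tests} with $\alpha=\Omega$, the sequence $X_q$ is captured by a $\cost_{\Omega,q}$-test, and $X'_q$ by a $\cost_{\Omega,1-q}$-test. Fact~\ref{fact}\eqref{f:basic} gives the first statement. For the second, apply Proposition~\ref{prop:product} to the random pair $(X_q,X'_q)$, with weights $(1,1)$.
\end{proof}

\section{$\LL$-bases}

\subsection{The norm of $\LL$}

Only finitely many different constraints occur in \eqref{eq:subspaces}, and they have integer coefficients. The choice $W=E_i$ gives $x_i\le1$. So $\|\LL\|$ is the value of a bounded linear program, and is rational. If $\bigcap_iE_i=\{0\}$, then every nonzero subspace $W$ satisfies
\[
\sum_i\dim(W\cap E_i)\le m\dim W-1\le(m-1/d)\dim W.
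\]
The constant weights $1/(m-1/d)$ then show that $\|\LL\|>1$.

\begin{example}
Suppose that $E_i$ is spanned by the coordinates in $F_i\subseteq\{1,\dots,d\}$. Taking for $W$ the $l$th axis, \eqref{eq:subspaces} gives $\sum_{i:\,l\in F_i}x_i\le1$. These are the constraints that define $\|\mathcal F\|$, and they imply all the others. Indeed, let $I(W)$ be the set of positions of first nonzero entries of vectors in~$W$. Then $|I(W)|=\dim W$ and $I(W\cap E_i)\subseteq I(W)\cap F_i$.
\end{example}

We use the local Brascamp--Lieb inequality of Bennett, Carbery, Christ and Tao \cite[Theorem~2.2]{BCCT}. Suppose that $x_i\in[0,1]$ and that $\sum_ix_i\operatorname{codim}(L_iV)\le\operatorname{codim}V$ for all subspaces $V\subseteq\R^d$. Their theorem says that, for a fixed ball $K$ and all nonnegative measurable~$f_i$,
\[
\int_K\prod_if_i(L_iz)\,dz\lem\prod_i\|f_i\|_{1/x_i}.
\]
For $V=W^\perp$ we have $\operatorname{codim}(L_iV)=\dim(W\cap E_i)$. Hence weights that satisfy \eqref{eq:subspaces} are admissible, on any cube.

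\subsection{A witness adapted to a flag}

For coordinate projections, Greenberg, Miller and Nies obtain a witness by sharing the bits of $\Omega$ among the coordinates, according to a solution of the dual linear program. In general a dual solution involves subspaces in arbitrary position, so we must first find suitable coordinates. We do so by the uncrossing method of submodular optimisation.

\begin{theorem}\label{thm:region}
The following are equivalent for rationals $p_1,\dots,p_m\in(0,1]$.
\begin{enumerate}
\item There is a random $z\in\R^d$ such that, for each $i$, the point $L_iz$ computes every set in~$\B_{p_i}$.
\item $\sum_ix_ip_i\le1$ for all nonnegative weights that satisfy \eqref{eq:subspaces}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\to$(2). The point $L_iz$ computes a set that is smart for $\cost_{\Omega,p_i}$, so it is captured by a $\cost_{\Omega,p_i}$-test. By Proposition~\ref{prop:product}, $\Omega-\Omega_n\lem(\Omega-\Omega_n)^{\sum_i x_ip_i}$. Now let $n\to\infty$.

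(2)$\to$(1). Take a rational optimal solution of the dual of the program that maximises $\sum_ix_ip_i$, and clear denominators. We obtain an integer $N\ge1$ and a list of subspaces $W_1,\dots,W_r$, possibly with repetitions, such that
\begin{equation}\label{eq:dual}
\sum_j\dim W_j\le N,\qquad\sum_j\dim(W_j\cap E_i)\ge p_iN\quad\text{for all }i.
\end{equation}

If two members $W,W'$ of the list are incomparable, replace them by $W+W'$ and $W\cap W'$. This does not change the first sum in \eqref{eq:dual}. It does not decrease the others, because $(W+W')\cap E_i$ contains $(W\cap E_i)+(W'\cap E_i)$. It strictly increases $\sum_j(\dim W_j)^2$, so the process stops. We may therefore assume that $W_1\supseteq\dots\supseteq W_r$.

Choose a basis $e_1,\dots,e_d$ of $\R^d$ such that each $W_j$ is spanned by an initial segment of it. The existence of a basis whose initial segments of these lengths satisfy \eqref{eq:dual} is a first-order statement about the entries of the~$L_i$. The computable reals form a real closed field, so by Tarski's theorem they form an elementary subfield of~$\R$. Hence we may assume that the $e_l$ are computable.

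Let $a_l$ be the number of $j$ with $e_l\in W_j$. Then $\sum_la_l\le N$. Split $\Omega$ into $N$ columns according to position modulo~$N$, and allot $a_l$ columns to $l$, with no column used twice. If $a_l>0$, let $\xi_l\in[0,1]$ be the real whose binary expansion interleaves the columns allotted to~$l$. Choose the remaining $\xi_l\in[0,1]$ jointly random relative to~$\Omega$. Define $z$ by $\seq{e_l,z}=\xi_l$. Then $z$ is random, and $\Omega\rest Nk$ determines each $\xi_l$ to within $2^{-a_lk}$.

Fix $i$. Choose a computable basis $e'_1,\dots,e'_{d_i}$ of $E_i$ such that each $W_j\cap E_i$ is spanned by an initial segment of it. Let $b_h$ be the number of $j$ with $e'_h\in W_j$. Then $\sum_hb_h\ge p_iN$, and $e'_h$ is a linear combination of those $e_l$ with $a_l\ge b_h$. So from $\Omega\rest Nk$ we can compute an open interval of length $O(2^{-b_hk})$ that contains $\seq{e'_h,z}$. The point $L_iz$ is the image of the tuple $(\seq{e'_h,z})_h$ under a fixed invertible computable linear map. We thus obtain an open set of measure $O(2^{-p_iNk})$ that contains~$L_iz$.

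The same procedure can be run on any string $\sigma$ in place of an initial segment of~$\Omega$, with $k=\lfloor|\sigma|/N\rfloor$. It gives a set $G_\sigma$ of measure $O(2^{-p_i|\sigma|})$. By Lemma~\ref{lem:tests} and Fact~\ref{fact}\eqref{f:basic}, $L_iz$ computes every set in~$\B_{p_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $\bigcap_iE_i\ne\{0\}$, then it contains a computable vector $e\ne0$, and each $L_iz$ computes $\seq{e,z}$. By the Ku\v{c}era--G\'acs theorem and van Lambalgen's theorem, every set is computable from $\seq{e,z}$ for some random~$z$.

Otherwise let $p=1/\|\LL\|$. Every $\LL$-base is in $\B_p$ by Theorem~\ref{thm:general}. Theorem~\ref{thm:region}, with all $p_i=p$, gives a single witness for all of~$\B_p$.
\end{proof}

\section{Bases for memoryless sources}

\subsection{The exponent of a source}

The material in this subsection is standard in information theory. The link between relative entropy and hypercontractivity goes back to Ahlswede and G\'acs~\cite{AG}. See \cite{CC,Nair} for the form used here, and \cite{Yu} for the exponential rates of small sets. We include the short arguments.

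Let $r_i(Q)=D(Q_i\|P_i)/D(Q\|P)$, with natural logarithms, and let $\E$ denote expectation under~$P$. Write $Q=(1+tu)P$, where $\E u=0$, $\E u^2=1$ and $t>0$, and put $u_i=\E(u\mid\pi_i)$. The function $\chi(s)=((1+s)\ln(1+s)-s)/s^2$ extends to a positive continuous function on $[-1,\infty)$, and
\[
r_i(Q)=\frac{\E[u_i^2\chi(tu_i)]}{\E[u^2\chi(tu)]}.
\]
This formula extends $r_i$ to a computable function on the compact set $K$ of pairs $(u,t)$ with $0\le t\le-1/\min u$. So the minimum in \eqref{eq:exponent} exists, and $p$ is computable. By the minimax theorem, $p$ is the largest number such that some convex combination of vectors $(r_1,\dots,r_m)$, taken at points of~$K$, has all entries at least~$p$.

The function $s\mapsto s^2\chi(ts)$ is strictly convex. So $r_i\le1$, with equality exactly when $u$ factors through~$\pi_i$. Hence $1/m\le p\le1$, and $p=1$ if and only if the source is degenerate.

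Fix an optimal $\lambda$ in \eqref{eq:exponent}, and let $x_i=\lambda_i/p$. Then $\sum_ix_i=1/p$ and
\begin{equation}\label{eq:entropy}
\sum_ix_iD(Q_i\|P_i)\le D(Q\|P)\qquad\text{for all }Q.
\end{equation}
We also write $\mu$ and $\nu_i$ for the product measures on strings of a fixed length.

\begin{lemma}\label{lem:exponent}\
\begin{enumerate}
\item The weights $x_i$ are admissible, with constant $1$.
\item Let $q<p$. For all large $j$ there is $S\subseteq\Sigma^{j^2}$ with $\mu(S)\ge2^{-j}$ and $\nu_i(\pi_iS)\le2^{-qj}$ for all~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat sets $U_i\subseteq\Sigma_i^n$ for which $U=\bigcap_i\pi_i^{-1}U_i$ is nonempty. Let $Q$ be $P^n$ conditioned on~$U$. Let $Q^t$ be the conditional law under $Q$ of the $t$th letter, given the earlier ones. Then
\begin{align*}
\ln\frac1{\mu(U)}=\sum_t\E_QD(Q^t\|P)&\ge\sum_ix_i\sum_t\E_QD(Q^t_i\|P_i)\\
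&\ge\sum_ix_iD(Q_i\|P_i^n)\ge\sum_ix_i\ln\frac1{\nu_i(U_i)}.
\end{align*}
The equality is the chain rule, and the first inequality is \eqref{eq:entropy}. The second uses the convexity of $D$ and the chain rule. The third holds because $Q_i$ is supported on~$U_i$.

(2) There are distributions $Q^1,\dots,Q^r\ne P$, positive $\theta_l$ with sum~$1$, and $\epsilon\in(0,1)$, such that $(1-\epsilon)\sum_l\theta_lr_i(Q^l)>q$ for all~$i$. Let
\[
n_l=\lfloor(1-\epsilon)\theta_lj\ln2/D(Q^l\|P)\rfloor.
\]
Take the class of strings of length $n_l$ that have a fixed empirical distribution, as close as possible to~$Q^l$. Let $S$ be the product of these $r$ classes, padded to length $j^2$ with unrestricted letters.

The strings of length $n$ with empirical distribution $Q$ have total probability $\exp(-nD(Q\|P)+O(\ln n))$ \cite[Theorem~11.1.4]{CT}. Their images under $\pi_i$ have empirical distribution~$Q_i$. Hence
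\[
\mu(S)=2^{-(1-\epsilon)j+o(j)},\qquad\nu_i(\pi_iS)\le2^{-(1-\epsilon)j\sum_l\theta_lr_i(Q^l)+o(j)}.\qedhere
\]
\end{proof}

\subsection{Finding a witness}

The sets in Lemma~\ref{lem:exponent}(2) consist of atypical strings, so we cannot expect to tile the space with sets like them. However, a random sequence has atypical blocks somewhere. We use a left-c.e.\ sequence to say where they are.

\begin{proposition}\label{prop:witness}
There is a random $Z\in\Sigma^\omega$ such that each $\pi_i(Z)$ is captured by a sequence $\seq{V^i_n}$ which is a $\cost_{\Omega,q}$-test for every rational $q\in(0,p)$.
\end{proposition}

\begin{proof}
For $j\ge1$, let $\delta_j$ be the least value of $\max_i\nu_i(\pi_iS)$ over all $S\subseteq\Sigma^{j^2}$ with $\mu(S)\ge2^{-j}$. By Lemma~\ref{lem:exponent}(2), $\delta_j\le2^{-pj+o(j)}$. A finite search with approximate comparisons computes a set $S_j\subseteq\Sigma^{j^2}$ with $\mu(S_j)\ge2^{-j-1}$ and $\nu_i(\pi_iS_j)\le2\delta_j$ for all~$i$.

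Let $k_j=j+1+\lceil\log_2j\rceil$. Computably choose pairwise disjoint intervals $I_{j,\rho}\subseteq\omega$ of length~$j^2$, one for each $j\ge1$ and each binary string $\rho$ of length~$k_j$. Parse each $\alpha\in2^\omega$ as $\rho_1\rho_2\cdots$ with $|\rho_j|=k_j$. Say that $Z$ \emph{fits} $\alpha$ if $Z\rest I_{j,\rho_j}\in S_j$ for all~$j$. The sequences that fit no $\alpha$ have measure at most
\[
\sum_{j\ge1}(1-2^{-j-1})^{2^{k_j}}\le\sum_{j\ge1}e^{-j}<2/3.
\]
Fix a $\Pi^0_1$ class of random sequences of measure greater than~$2/3$. By compactness, the $\alpha$ that are fitted by a member of this class form a nonempty $\Pi^0_1$ class. Let $\alpha$ be its leftmost path, which is left-c.e., and let $Z$ be a random sequence that fits~$\alpha$.

Suppose that a string $\sigma$ contains exactly $J$ complete blocks $\rho_1,\dots,\rho_J$. Let
\[
G^i_\sigma=\{Y\in\Sigma_i^\omega: Y\rest I_{j,\rho_j}\in\pi_iS_j\text{ for all }j\le J\}.
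\]
Then $\pi_i(Z)\in G^i_{\alpha\rest k}$ for all~$k$. We have $|\sigma|=J^2/2+o(J^2)$, so
\[
\nu_i(G^i_\sigma)\le\prod_{j\le J}2\delta_j\le2^{-p|\sigma|+o(|\sigma|)}.
\]
Now apply Lemma~\ref{lem:tests}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Suppose that a nonconstant function $u$ factors through every~$\pi_i$. Applied letter by letter, it maps $\mu$ to an atomless computable measure. By the Ku\v{c}era--G\'acs theorem, any set is computable from some $Y$ that is random for this measure. Such a $Y$ has a random preimage: the images of the complements of the levels of a universal test are uniformly $\Pi^0_1$, so their complements form a Martin-L\"of test. This preimage is a witness.

Now let the source be nondegenerate, so that $p<1$. Lemma~\ref{lem:exponent}(1) and Theorem~\ref{thm:general} give $\mathcal C\subseteq\B_p$. By Fact~\ref{fact}\eqref{f:basic}, the sequence $Z$ of Proposition~\ref{prop:witness} is a witness for all of~$\B_{<p}$.

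It remains to find a base outside $\B_{<p}$. Take clopen approximations $V^i_{n,s}$ of $V^i_n$ that increase in~$s$, decrease in~$n$, and are empty for $n\ge s$. Let
\[
\cost(n,s)=\cost_\Omega(n,s)+\sum_i\nu_i(V^i_{n,s}),
\]
and let $A$ be smart for~$\cost$. Then $Z$ witnesses that $A$ is a base. If $A\in\B_q$ with $q<p$, then $X_q$ computes $A$, and so it is captured by a $\cost$-test. Lemma~\ref{lem:fragment} gives $(\Omega-\Omega_n)^q\lem\limcost(n)$. This is impossible, since $\limcost(n)\lem(\Omega-\Omega_n)^{q'}$ for rational $q'\in(q,p)$.
\end{proof}

\subsection{A logarithmic gain for dependent pairs}

Fix a nondegenerate pair source with $P\ne P_1\times P_2$. Nondegeneracy means that the bipartite graph with edge set $\Sigma$ is connected. Write $a,b$ for the weights in \eqref{eq:entropy}, so that $a+b=1/p>1$. From now on $x$ and $y$ denote letters of $\Sigma_1$ and~$\Sigma_2$. A \emph{density} on $\Sigma_i$ is a nonnegative function with mean $1$ under~$P_i$.

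We first check that $0<a,b<1$. Let $f$ be a nonconstant density on $\Sigma_1$, and let $Q(x,y)=P(x,y)f(x)$. Then $D(Q\|P)=D(Q_1\|P_1)>0$, so $a\le1$. Similarly $b\le1$, and hence both weights are positive. If $a=1$, then \eqref{eq:entropy} forces $Q_2=P_2$ for every~$f$, which means that $P=P_1\times P_2$. The same holds if $b=1$. In particular, $p>1/2$.

For densities $f$ on $\Sigma_1$ and $g$ on $\Sigma_2$ we have
\begin{equation}\label{eq:hyper}
J(f,g):=\sum_{x,y}P(x,y)f(x)^ag(y)^b\le1.
\end{equation}
Indeed, if $J=J(f,g)>0$ and $Q=Pf^ag^b/J$, then
\[
\ln J=a\,\E_Q\ln f+b\,\E_Q\ln g-D(Q\|P)\le aD(Q_1\|P_1)+bD(Q_2\|P_2)-D(Q\|P)\le0.
\]

We show that small sets are never within a constant factor of equality in Lemma~\ref{lem:exponent}(1).

\begin{proposition}\label{prop:gain}
There is a constant $C$ such that, for all $n$ and all nonempty $U\subseteq\Sigma_1^n$ and $V\subseteq\Sigma_2^n$,
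\[
\mu(U\times V)\le C\,\nu_1(U)^a\,\nu_2(V)^b\,\Big(1+\ln\frac1{\nu_2(V)}\Big)^{-(1-b)/2}.
\]
\end{proposition}

The reason is that near equality would force a certain log-likelihood ratio to be almost constant, whereas it fluctuates like a random walk. Anti-concentration of this kind also underlies the work on Talagrand's convolution conjecture \cite{EL,LGF}, whose results we do not use.

We begin with a single letter. For a density $f$ on $\Sigma_1$, let $h_f$ be the density on $\Sigma_2$ proportional to $\big(\sum_xP(x\mid y)f(x)^a\big)^{1/(1-b)}$. It depends continuously on~$f$. Let
\[
S_f(x,y)=P(x,y)f(x)^ah_f(y)^b,\qquad v(f)=\sum_yP_2(y)(h_f(y)-1)^2.
\]
The second marginal of $S_f$ is proportional to $P_2h_f$, and its total mass is $J(f,h_f)$. So
\begin{equation}\label{eq:marginal}
\sum_xS_f(x,y)\le P_2(y)h_f(y).
\end{equation}
Sums against $S_f$ are taken over its support, on which $h_f>0$.

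\begin{lemma}\label{lem:oneletter}
There are $c>0$ and $\xi_0\in(0,1]$ such that, for all densities $f$ and all $|\xi|\le\xi_0$,
\[
\sum_x\Big|\sum_yS_f(x,y)h_f(y)^{\mathrm i\xi}\Big|\le e^{-c\xi^2v(f)}.
\]
\end{lemma}

\begin{proof}
Write $h=h_f$. By definition, $h$ is positive at every neighbour of the support of~$f$. Suppose that $J(f,h)=1$. Then $f$ maximises $J(\cdot,h)$, by \eqref{eq:hyper}. Since $0<a<1$, the equality case of H\"older's inequality shows that $f$ is proportional to $\big(\sum_yP(y\mid x)h(y)^b\big)^{1/(1-a)}$. So $f$ is positive at every neighbour of the support of~$h$. By connectedness, $f$ is positive everywhere.

By compactness there is therefore an $\eta>0$ such that every $f$ satisfies either $J(f,h)\le1-\eta$ or $\min f\ge\eta$. In the first case the estimate holds for small~$c$, because $v$ is bounded.

In the second case $|\ln h|$ is bounded, and $S_f$ is bounded away from $0$ on~$\Sigma$, uniformly in~$f$. We have $\sqrt{v(f)}\le\max h-\min h$. Follow a path from a minimum of $h$ to a maximum. Along it we find a letter $x$ with neighbours $y,y'$ such that $|\ln h(y)-\ln h(y')|\ge c_1\sqrt{v(f)}$, where $c_1>0$ is a constant. Let $\theta=\xi(\ln h(y)-\ln h(y'))$. If $\xi_0$ is small, then $|\theta|\le1$. For positive $s,s'$ with $s+s'\le1$ we then have
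\[
|s+s'e^{\mathrm i\theta}|\le s+s'-ss'\theta^2/3.
\]
Apply this to the terms at $(x,y)$ and $(x,y')$, and the triangle inequality to all the others. The sum in the lemma is then at most $1-c\xi^2v(f)$, for a constant $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Let $\Lambda=\ln(1/\nu_2(V))$. By Lemma~\ref{lem:exponent}(1) we may assume that $\Lambda\ge2$. Factor the normalised indicator functions into conditional densities:
\[
F(\bar x)=\frac{1_U(\bar x)}{\nu_1(U)}=\prod_{t\le n}f_t(x_t),\qquad G(\bar y)=\frac{1_V(\bar y)}{\nu_2(V)}=\prod_{t\le n}g_t(y_t).
\]
Here the density $f_t$ depends on $x_1,\dots,x_{t-1}$, and $g_t$ depends on $y_1,\dots,y_{t-1}$. After a prefix with no extension in the set, we use the constant density. Let
\[
\mathsf S(\bar x,\bar y)=\prod_tS_{f_t}(x_t,y_t),\qquad H=\prod_th_{f_t}(y_t),\qquad\Gamma=\sum_tv(f_t),
\]
and let $W=G/H$ on the support of the measure~$\mathsf S$. Note that $\Gamma$ depends only on~$\bar x$. We have $\mathsf S=P^nF^aH^b$, and $H>0$ wherever $P^nF>0$. Therefore
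\begin{equation}\label{eq:ratio}
\frac{\mu(U\times V)}{\nu_1(U)^a\nu_2(V)^b}=\int W^b\,d\mathsf S.
\end{equation}
By \eqref{eq:marginal}, $\sum_{x,y}S_f\,g/h_f\le1$ for every density $g$, and $\sum_{x,y}S_fh_f\le1+v(f)\le e^{v(f)}$. Summing out the letters from last to first gives
\begin{equation}\label{eq:means}
\int W\,d\mathsf S\le1,\qquad\int He^{-\Gamma}\,d\mathsf S\le1.
\end{equation}

We claim that there is a constant $C_1$, depending only on the source and the weights, such that
\begin{equation}\label{eq:anti}
\mathsf S(s\le\ln H\le s+1)\le C_1/\sqrt s\qquad\text{for all }s\ge1.
\end{equation}
By \eqref{eq:means}, the part of this event on which $\Gamma\le s/2$ has measure at most $e^{-s/2}$. Let $M$ be the image under $\ln H$ of the restriction of $\mathsf S$ to $\{\Gamma>s/2\}$. For fixed $\bar x$, the sum of $\mathsf SH^{\mathrm i\xi}$ over $\bar y$ factors. So, for $|\xi|\le\xi_0$, the Fourier transform of $M$ satisfies
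\[
|\widehat M(\xi)|\le e^{-c\xi^2s/2}\sum_{\bar x}\prod_t\bigg(e^{c\xi^2v(f_t)}\Big|\sum_yS_{f_t}(x_t,y)h_{f_t}(y)^{\mathrm i\xi}\Big|\bigg)\le e^{-c\xi^2s/2}.
\]
In the last step we sum out $x_n,\dots,x_1$ in turn, using Lemma~\ref{lem:oneletter}. We now use Esseen's smoothing argument. The Fej\'er kernel
\[
k(\tau)=\int_{-\xi_0}^{\xi_0}(1-|\xi|/\xi_0)e^{\mathrm i\xi\tau}\,d\xi
\]
is nonnegative, and is at least $\xi_0/2$ on $[0,1]$. Hence
\[
M([s,s+1])\le\frac2{\xi_0}\int k(\tau-s)\,dM(\tau)\le\frac2{\xi_0}\int_{-\xi_0}^{\xi_0}e^{-c\xi^2s/2}\,d\xi\lem\frac1{\sqrt s}.
\]
This proves \eqref{eq:anti}.

Finally we bound \eqref{eq:ratio}. By \eqref{eq:means}, the region $W>\sqrt\Lambda$ contributes at most $\Lambda^{-(1-b)/2}$. Let $s=\Lambda-\frac12\ln\Lambda$, so that $s\ge\Lambda/2\ge1$. If $0<W\le\sqrt\Lambda$, then $W=e^\Lambda/H$, and so $\ln H\ge s$. If moreover $\ln H\in[s+j,s+j+1]$, then $W\le e^{-j}\sqrt\Lambda$. By \eqref{eq:anti}, this region contributes at most
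\[
\sum_{j\ge0}e^{-jb}\Lambda^{b/2}\cdot\frac{C_1}{\sqrt s}\lem\Lambda^{-(1-b)/2}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:pair}}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
If $P=P_1\times P_2$, then $D(Q_1\|P_1)+D(Q_2\|P_2)\le D(Q\|P)$ for all~$Q$, so $p=1/2$. Identify each factor with~$2^\omega$. By Lemma~\ref{lem:tests} and Fact~\ref{fact}\eqref{f:basic}, the two halves of $\Omega$ give a witness for all of $\B_{1/2}$, as in~\cite{GMN}.

In the dependent case we saw that $1/2<p<1$. Given Theorem~\ref{thm:source}, it remains to find a set in $\B_p$ that is not a base. Let $A$ be smart for $\cost_{\Omega,p}$, and suppose that it has a witness $(X,Y)$. Then $X$ and $Y$ are captured by $\cost_{\Omega,p}$-tests $\seq{U_n}$ and $\seq{V_n}$. Proposition~\ref{prop:gain} extends to open sets by taking increasing unions, and its bound is increasing in both measures. So $\mu(U_n\times V_n)=o(\Omega-\Omega_n)$. This contradicts Lemma~\ref{lem:hungry}.
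\end{proof}

\begin{example}
Let $x,y\in\{-1,1\}$ be fair bits that agree with a computable probability $\theta\in(1/2,1)$. Taking $u$ proportional to $x+y$, and $t=0$, gives $r_1=r_2=\theta$. So $p\ge\theta$. Bonami's hypercontractive inequality \cite{Bonami} says that \eqref{eq:hyper} holds with $a=b=1/(2\theta)$. Taking $f=Q_1/P_1$ and $g=Q_2/P_2$, Jensen's inequality gives $\E_Q\ln(Pf^ag^b/Q)\le0$, which is \eqref{eq:entropy} for these weights. So $p=\theta$. Thus the bases for this source lie strictly between $\B_{<\theta}$ and $\B_\theta$. The example in the introduction is the case $\theta=9/10$.
\end{example}

\section{Consequences for exact pairs and nonlinear maps}

\subsection{An exact pair for each $\B_p$}

If $p>1/2$, then two fragments of $\Omega$ of density $p$ share infinitely many bits, so they cannot be an exact pair for~$\B_p$. Instead we take one fragment, and use the rest of $\Omega$ to add noise to it. That noise can confine computations to the $K$-trivial sets was observed, for coarse descriptions, by Hirschfeldt, Jockusch, Kuyper and Schupp~\cite{HJKS}.

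\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $X=X_p$. Choose $\ell$ so that $N=2^\ell-1$ satisfies $N/\ell\ge p/(1-p)$. Cut $X$ into blocks of length~$N$, and $X'_p$ into blocks of length~$\ell$. Read the $j$th block of $X'_p$ as a number $t\in\{0,\dots,N\}$, and if $t>0$ flip the $t$th bit of the $j$th block of~$X$. Call the resulting sequence~$Y$.

The pair $(X,Y)$ is random for the pair source that is uniform on pairs of $N$-bit strings at Hamming distance at most~$1$. Both marginals are uniform, so $Y$ is random. The string $\Omega\rest k$ computably determines $pk-O(1)$ bits of~$Y$. By Lemma~\ref{lem:tests} and Fact~\ref{fact}\eqref{f:basic}, $Y$ computes every set in~$\B_p$. So does $X$, by Lemma~\ref{lem:fragment}.

Conversely, let $A\leT X,Y$ be noncomputable. The graph of the source is connected, so $A$ is $K$-trivial by Theorem~\ref{thm:source}. Hence it is smart for some~$\cost$, and $X$ is captured by a $\cost$-test. Lemma~\ref{lem:fragment} and Fact~\ref{fact}\eqref{f:compare} give $A\in\B_p$.
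\end{proof}

\subsection{Points and lines}

A triple $(u,v,w)\in\R^3$ describes the point $(u,w)$ and the line of slope $v$ through it. We represent the line by its slope and intercept, $(v,w-uv)$.

\begin{theorem}
A set is computable from both $(u,w)$ and $(v,w-uv)$ for some random $(u,v,w)$ if and only if it is in $\B_{3/4}$. One triple is a witness for all such sets.
\end{theorem}

\begin{proof}
The Loomis--Whitney inequality in the Heisenberg group \cite{FOP} says that $|K|\lem|\pi_1K|^{2/3}|\pi_2K|^{2/3}$ for measurable $K\subseteq\R^3$, where $\pi_1(v,u,t)=(u,t+uv/2)$ and $\pi_2(v,u,t)=(v,t-uv/2)$. The measure-preserving substitution $w=t+uv/2$ turns these into our two maps. So the weights $(2/3,2/3)$ are admissible, and Theorem~\ref{thm:general} gives one direction.

For the other we use a digit expansion modelled on Strichartz's tiling of the Heisenberg group~\cite{Strichartz}. For $j\ge1$, read the $j$th block of four bits of $\Omega$ as $u_j,v_j\in\{0,1\}$ and $w_j\in\{0,1,2,3\}$. Let
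\[
u=\sum_ju_j2^{-j},\qquad v=\sum_jv_j2^{-j},\qquad w=\sum_jw_j4^{-j}+\sum_{j<l}v_ju_l2^{-j-l}.
\]
These formulas define a computable map on $2^\omega$. The last sum depends only on the digits of $u$ and~$v$, so by Fubini's theorem the image of the fair-coin measure is bounded by Lebesgue measure. Hence $(u,v,w)$ is random.

Let $\bar u,\bar v,\bar w$ be given by the same formulas with all indices at most~$k$. They are determined by $\Omega\rest4k$. We have $|u-\bar u|,|v-\bar v|\le2^{-k}$, and
\[
w=\bar w+\bar v(u-\bar u)+O(4^{-k}),\qquad w-uv=\bar w-\bar uv+O(4^{-k}).
\]
So $\Omega\rest4k$ computably confines each of $(u,w)$ and $(v,w-uv)$ to an open parallelogram of area $O(2^{-3k})$. By Lemma~\ref{lem:tests}, both are captured by $\cost_{\Omega,3/4}$-tests, and Fact~\ref{fact}\eqref{f:basic} completes the proof.
\end{proof}

We leave two questions open. Do the bases for a dependent pair source form an ideal, and if so, is it characterised by a cost function? And which memoryless sources with three or more maps have $\mathcal C=\B_p$?

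\end{document}
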